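\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\title[Differential operators of a generic arrangement]
{Interpolation and the Modules of Differential Operators of a Generic
Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D^{(m)}(\cA)$ be the module of differential operators, homogeneous of
order $m$, of a generic arrangement $\cA$ of $r$ hyperplanes in dimension $n$.
Nakashima, Okuyama and Saito proved Holm's conjecture that this module is free
for $m>r-n+1$, and they found its minimal free resolution for $m<r-n+1$.

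We show that Holm's conjecture, together with their explicit basis, can be
read off from an interpolation formula. The proof is self-contained and needs
no freeness criterion. One induction then gives minimal generators and Betti
numbers in the other range, and a computation of Koszul cycles gives the maps
of their resolution. We also resolve the transpose of the $m$-jet module.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic derivations of a hyperplane arrangement are the derivations
that preserve its defining ideal (see \cite{OT}). Holm \cite{Holm-thesis},
\cite{Holm} imposed the same condition on operators homogeneous of order $m$,
and asked when the resulting module $D^{(m)}(\cA)$ is free over the
polynomial ring.

For a generic arrangement $\cA$ of $r\geq n$ hyperplanes in $K^n$, with $K$
of characteristic zero, the answer is known:
\begin{itemize}
\item For $m\geq r-n+1$, the module is free.
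\item For $m<r-n+1$, its projective dimension is $n-2$.
\end{itemize}
Holm decided freeness for $n=2$ and for $m\leq r-n+1$, and conjectured it for
$m>r-n+1$. Snellman \cite{Snellman} found the Hilbert series and predicted
the Betti numbers. Both conjectures were settled by Nakashima, Okuyama and
Saito \cite{NOS}, whose resolution extends those of Rose--Terao \cite{RT} and
Yuzvinsky \cite{Yuz} for $m=1$. Another treatment of the case $m=1$ appears
in \cite{BRST}.

The proof of Holm's conjecture in \cite{NOS} enlarges $\cA$ to $n+m-1$
hyperplanes and writes down a candidate basis. A pair of dual bases shows that
the candidates are independent. To see that they generate, one sums their
degrees by Vandermonde's identity and applies the Saito--Holm criterion, which
in turn rests on a divisibility theorem for determinants and on Cramer's rule
(see \cite[\S 2]{AN}). Nakashima's later theorem on arbitrary arrangements in
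dimension three \cite{Nak} follows the same plan. We know of no proof that
proceeds otherwise.

In this paper we keep the enlargement and the dual bases of \cite{NOS}, and
we remove both the criterion and the sum of degrees. The point is that the
coordinates of an operator $\theta$ in one of the dual bases are its values on
products of linear forms. If $\theta\in D^{(m)}(\cA)$, each value is divisible
by those factors that belong to $\cA$, and this already says that the
candidates generate. The whole proof consists of Lemma \ref{lem:coprime},
Lemma \ref{lem:interp} and Theorem \ref{thm:free}, and it quotes nothing.

The rest of the paper treats $m<r-n+1$. In this range \cite{NOS} starts from
Holm's generating set, proves three families of auxiliary complexes exact, one
of them by a spectral sequence, and refers to the argument of \cite{Yuz} for
the last step. We use instead the deletion--restriction sequence. This
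sequence is due to Holm, and Snellman took Hilbert series in it
\cite[\S 5]{Snellman}; for derivations see also \cite{Wiens}. We observe that,
once the Euler operator is split off, its two ends have linear resolutions
starting in the same degree. Its exactness, the generators and the Betti
numbers then come out of a single induction.

Notation is fixed in \S 2, and the interpolation formula is given in \S 3.
Holm's conjecture is proved in \S 4 (Theorem \ref{thm:free}). In \S 5 we carry
out the induction (Theorem \ref{thm:linear}), and in \S 6 we identify the
resulting resolution with the complex of \cite{NOS} (Theorem \ref{thm:maps}).
Jet modules are treated in \S 7 (Theorem \ref{thm:jet}). Numbered references
to \cite{NOS} are to the arXiv version of June 2011.

\section{Differential operators preserving a principal ideal}

We work over a field $K$ of characteristic zero. Let
$S=K[x_1,\ldots,x_n]=\bigoplus_k S_k$, and let $D(S)$ be the Weyl algebra,
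whose action on $S$ is written $\ast$. For $m\geq1$ put
$D^{(m)}(S):=\bigoplus_{|\alpha|=m}S\partial^\alpha$. Until \S 7, this module
is graded by the degree of the coefficients. If
$\theta=\sum_{|\alpha|=m}f_\alpha\partial^\alpha$, then
\begin{equation}\label{eq:coeff}
\theta\ast x^\alpha=\alpha!\,f_\alpha\qquad(|\alpha|=m),
\end{equation}
so $\theta$ is determined by its values on $S_m$.

For $0\neq p\in S$, put
$$
D(p):=\{\theta\in D(S)\mid \theta\ast(pS)\subseteq pS\}.
$$
Let $\cA$ be the arrangement of $r$ distinct hyperplanes defined by linear
forms $p_1,\ldots,p_r$. We set
$$
Q:=p_1\cdots p_r,\qquad D^{(m)}(\cA):=D(Q)\cap D^{(m)}(S).
$$

For arrangements, the next lemma is due to Holm \cite[Theorem 2.4]{Holm}; a
proof by double induction is given in \cite[\S 2]{AN}. We derive it from the
identity commonly used to extend differential operators to a localization.

\begin{lemma}\label{lem:coprime}
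If $p$ and $q$ are coprime, then $D(pq)=D(p)\cap D(q)$. In particular,
$D(Q)=\bigcap_i D(p_i)$, and $D(Q)\subseteq D(p)$ for every divisor $p$ of $Q$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds because $pqS=pS\cap qS$. Let
$\theta\in D(pq)$ have order less than $k$. Taking the commutator with $q$
lowers the order, so doing it $k$ times gives
$$
\sum_{i=0}^k(-1)^i\binom ki q^{k-i}\,\theta\,q^i=0.
$$
Apply this to $pf$, where $f\in S$. The terms with $i\geq1$ lie in $pqS$.
Hence $p$ divides $q^k\,(\theta\ast(pf))$, and so it divides $\theta\ast(pf)$.
Thus $\theta\in D(p)$, and likewise $\theta\in D(q)$.
\end{proof}

\section{Generic arrangements}

{\bf From now on $r\geq n\geq2$, and $\cA$ is generic}: any $n$ of the forms
$p_i$ are linearly independent.

Write $[r]:=\{1,\ldots,r\}$, and let $[r]^{(k)}$ be the set of its
$k$-element subsets. For $L\in[r]^{(n-1)}$, choose a nonzero
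$\delta_L\in\sum_iK\partial_i$ that kills $p_i$ for all $i\in L$. By
genericity it kills no other $p_i$. For any set $L$ of indices, put
$$
P_L:=\prod_{i\in[r]\setminus L}p_i.
$$

The dual bases in the following lemma are those of \cite[Lemma 4.2]{NOS}. The
formula is a homogeneous version of Chung--Yao interpolation \cite{CY}.

\begin{lemma}\label{lem:interp}
Suppose that $r=n+m-1$. Then $c_L:=\delta_L^m\ast P_L$ is a nonzero constant
for each $L\in[r]^{(n-1)}$, the operators $\delta_L^m$ are linearly
independent over $S$, and every $\theta\in D^{(m)}(S)$ satisfies
\begin{equation}\label{eq:interp}
\theta=\sum_{L\in[r]^{(n-1)}}c_L^{-1}\,(\theta\ast P_L)\,\delta_L^m .
\end{equation}
\end{lemma}

\begin{proof}
For $L,L'\in[r]^{(n-1)}$, the polynomial $P_{L'}$ has exactly $m$ linear
factors, so
$$
\delta_L^m\ast P_{L'}=m!\prod_{i\in[r]\setminus L'}(\delta_L\ast p_i).
$$
This constant is nonzero precisely when $L=L'$. Hence the $\delta_L^m$ are
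independent over $S$, and the $P_L$ are independent over $K$. There are
$\binom{n+m-1}{n-1}=\dim S_m$ of the latter, so they form a basis of $S_m$.
The two sides of \eqref{eq:interp} agree on this basis, and are therefore
equal by \eqref{eq:coeff}.
\end{proof}

\section{The case $m\geq r-n+1$}

In this section $\tilde r:=n+m-1\geq r$. As $K$ is infinite, we can choose
further linear forms $p_{r+1},\ldots,p_{\tilde r}$ so that any $n$ of
$p_1,\ldots,p_{\tilde r}$ are independent. Then $\delta_L$ is defined for all
$L\in[\tilde r]^{(n-1)}$. The polynomial $P_L$ still involves only the forms
of $\cA$, and we put $\widetilde P_L:=\prod_{i\in[\tilde r]\setminus L}p_i$.

\begin{theorem}[Holm's conjecture; Theorem 7.1 in \cite{NOS}]\label{thm:free}
If $m\geq r-n+1$, then the operators
$$
\theta_L:=P_L\,\delta_L^m\qquad(L\in[\tilde r]^{(n-1)})
$$
form an $S$-basis of $D^{(m)}(\cA)$.
\end{theorem}

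\begin{proof}
For $i\in[r]$, the form $p_i$ either divides $P_L$ or commutes with
$\delta_L$. In both cases $\theta_L\in D(p_i)$, so $\theta_L\in D^{(m)}(\cA)$.

By Lemma \ref{lem:interp} for $p_1,\ldots,p_{\tilde r}$, the $\theta_L$ are
independent over $S$, and any $\theta\in D^{(m)}(\cA)$ can be written as
$$
\theta=\sum_L c_L^{-1}\,\frac{\theta\ast\widetilde P_L}{P_L}\;\theta_L
\qquad(c_L\in K^\times).
$$
Since $P_L$ divides $Q$, Lemma \ref{lem:coprime} shows that $\theta$ preserves
the ideal $P_LS$. This ideal contains $\widetilde P_L$, so the coefficients
above are polynomials.
\end{proof}

\begin{corollary}[Corollary 7.2 in \cite{NOS}]
Exactly $\binom rj\binom{n+m-1-r}{m-j}$ members of this basis have degree $j$.
\end{corollary}

\begin{proof}
The degree of $\theta_L$ is the number of elements of the $m$-element set
$[\tilde r]\setminus L$ that lie in $[r]$.
\end{proof}

\section{The case $m<r-n+1$}

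Put $s:=r-n+1$. We assume $m\leq s$, since the boundary case $m=s$ starts the
induction.

The Euler operator
$\epsilon_m:=\sum_{|\alpha|=m}\frac{m!}{\alpha!}x^\alpha\partial^\alpha$ acts
on $S_k$ as the scalar $k(k-1)\cdots(k-m+1)$; to see this, differentiate
$f(tx)=t^kf(x)$ $m$ times at $t=1$. Hence $\epsilon_m\in D^{(m)}(\cA)$. By
Lemma \ref{lem:coprime},
$$
\theta\longmapsto\frac{\theta\ast(p_1\cdots p_m)}{m!\,p_1\cdots p_m}
$$
is an $S$-linear map $D^{(m)}(\cA)\to S$, and it sends $\epsilon_m$ to $1$.
So, as in \cite[\S 8]{NOS},
\begin{equation}\label{eq:split}
D^{(m)}(\cA)=S\epsilon_m\oplus\Xi,
\end{equation}
where
\begin{equation}\label{eq:Xi}
\Xi=\Xi^{(m)}:=\Bigl\{\theta\in D^{(m)}(S)\cap\bigcap_{i=1}^rD(p_i)\Bigm|
\theta\ast(p_1\cdots p_m)=0\Bigr\}.
\end{equation}
Let
$$
\cL:=\{L\in[r]^{(n-1)}\mid L\cap[m]\neq\emptyset\}.
$$
For $L\in\cL$, the operator $\theta_L:=P_L\delta_L^m$ has degree $s$. It lies
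in every $D(p_i)$ as before, and it lies in $\Xi$ because $\delta_L$ kills one
of $p_1,\ldots,p_m$. For $j\geq1$ set
$$
w_j(r,n):=\binom{r-m-n+j-1}{j-1}\,b(r,n-j),\qquad
b(r,k):=\binom rk-\binom{r-m}k .
$$
Here $\binom a0=1$ for every integer $a$, and $\binom ak=0$ for $k<0$. In
particular $w_j(r,n)=0$ for $j\geq n$.

\begin{theorem}[cf.\ Theorem 8.3 and Corollary 9.11 in \cite{NOS}]
\label{thm:linear}
If $m\leq r-n+1$, then the $\theta_L$ $(L\in\cL)$ generate $\Xi$ minimally,
and the minimal free resolution of $\Xi$ has the form
$$
0\to F_{n-1}\to\cdots\to F_1\to\Xi\to0,\qquad F_j=S(-s-j+1)^{w_j(r,n)}.
$$
\end{theorem}

\begin{proof}
Any graded resolution of this form is minimal, since its matrices have linear
entries. Also $w_1(r,n)=\sharp\cL$. So it is enough to show that such a
resolution exists and that the $\theta_L$ generate.

We use induction on $r$. For this purpose we also allow $n=1$, with arbitrary
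nonzero linear forms $p_i$ and with $\Xi$ defined by \eqref{eq:Xi}. In that
case $\Xi=0$ by \eqref{eq:coeff}, $\cL$ is empty, and all $w_j$ vanish. Let
$n\geq2$.

If $r=n+m-1$, the only member of $[r]^{(n-1)}$ outside $\cL$ is
$L_0=[r]\setminus[m]$, and $P_{L_0}=p_1\cdots p_m$. By Theorem \ref{thm:free}
and \eqref{eq:interp}, $\Xi$ is free on the $\theta_L$ with $L\neq L_0$. This
is the assertion, because $w_j(r,n)=0$ for $j\geq2$.

Now let $r\geq n+m$. Choose coordinates with $p_r=x_n$, and denote reduction
modulo $x_n$ by a bar. Let $\Xi'$ be the module \eqref{eq:Xi} for
$p_1,\ldots,p_{r-1}$ over $S$, and let $\Xi''$ be the one for
$\bar p_1,\ldots,\bar p_{r-1}$ over $\bar S=K[x_1,\ldots,x_{n-1}]$. The
induction hypothesis applies to both.

If $\theta=\sum f_\alpha\partial^\alpha\in\Xi$, then \eqref{eq:coeff} shows
that $x_n$ divides $f_\alpha$ whenever $\alpha_n>0$. So the operator that
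$\theta$ induces on $\bar S$ is
$\rho(\theta):=\sum_{\alpha_n=0}\bar f_\alpha\partial^\alpha$, and it inherits
the conditions defining $\Xi''$. We claim that
\begin{equation}\label{eq:DR}
0\to\Xi'(-1)\xrightarrow{\ x_n\ }\Xi\xrightarrow{\ \rho\ }\Xi''\to0
\end{equation}
is exact. Indeed, $\rho(\theta)=0$ means that $\theta=x_n\eta$ with
$\eta\in D^{(m)}(S)$. As $x_n$ is coprime to $p_1,\ldots,p_{r-1}$, we have
$x_n\eta\in\Xi$ if and only if $\eta\in\Xi'$. Moreover, $\rho$ sends the
$\theta_L$ with $r\in L\in\cL$ to the generators of $\Xi''$, so it is
surjective. The $\theta_L$ with $r\notin L\in\cL$ are $x_n$ times the
generators of $\Xi'$. Hence the $\theta_L$ generate $\Xi$.

Tensoring the $\bar S$-resolution of $\Xi''$ over $K$ with the complex
$K[x_n](-1)\xrightarrow{x_n}K[x_n]$ gives an $S$-resolution of $\Xi''$. Both
ends of \eqref{eq:DR} now have resolutions whose $j$-th terms are generated in
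degree $s+j-1$. By the horseshoe lemma, so does $\Xi$. With $e:=r-m-n$ and
$w_0:=0$, the rank of the $j$-th term is
\begin{align*}
&w_j(r-1,n)+w_{j-1}(r-1,n-1)+w_j(r-1,n-1)\\
&\quad=\left[\tbinom{e+j-2}{j-1}+\tbinom{e+j-2}{j-2}\right]b(r-1,n-j)
+\tbinom{e+j-1}{j-1}\,b(r-1,n-j-1),
\end{align*}
which equals $w_j(r,n)$ by Pascal's rule.
\end{proof}

\begin{corollary}
If $m<r-n+1$, then $\Xi$ and $D^{(m)}(\cA)$ have projective dimension $n-2$
and Castelnuovo--Mumford regularity $r-n+1$. Thus $D^{(m)}(\cA)$ is free
exactly when $n=2$ or $m\geq r-n+1$.
\end{corollary}

\begin{proof}
For $m<r-n+1$ we have $w_{n-1}(r,n)=m\binom{r-m-2}{n-2}>0$. Now use
\eqref{eq:split} and Theorems \ref{thm:free} and \ref{thm:linear}.
\end{proof}

\section{The maps in the minimal free resolution}

We keep the assumptions of \S 5. A linear resolution is determined by the
lowest two degrees of the module, and we use this to recover the complex
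constructed in \cite[\S 9]{NOS}, and in \cite{Yuz} for $m=1$.

For $1\leq j\leq n-1$, let $W_j$ be the $K$-vector space with basis the
symbols $e_{I,J}$, where $I$ and $J$ are disjoint, $I\cup J\in\cL$, and
$\sharp J=j-1$. Put $\sgn(i,J):=(-1)^{\sharp\{k\in J\mid k<i\}}$. Define
$S$-linear maps $d_1:S\otimes W_1\to\Xi$ and
$d_j:S\otimes W_j\to S\otimes W_{j-1}$ by
$$
d_1(e_{L,\emptyset}):=\theta_L,\qquad
d_j(e_{I,J}):=\sum_{i\in J}\sgn(i,J)\,p_i\,e_{I\cup\{i\},J\setminus\{i\}}
\quad(j\geq2).
$$
We write elements of $W_j$ as $c=\sum c_{I,J}e_{I,J}$, with $c_{I,J}:=0$ when
$I\cup J\notin\cL$. Let $E_j\subseteq W_j$ be the subspace defined by two
conditions:
\begin{enumerate}
\item[(a)] $c_{I,J}=0$ whenever $I\cap[m]=\emptyset$;
\item[(b)] for all disjoint $I\in[r]^{(n-j)}$ and $J'\in[r]^{(j-2)}$,
$$
\sum_{i\in[r]\setminus(I\cup J')}\sgn(i,J')\,c_{I,J'\cup\{i\}}\,
\delta^m_{I\cup J'\cup\{i\}}=0.
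$$
\end{enumerate}
Condition (b) is empty for $j=1$. In \cite{NOS}, our $e_{I,J}$ is written
$\delta_{I\cup J}^m\boldsymbol e_{\wedge J}\boldsymbol e_I$, and our $E_j$ is
$\bar E_j$.

\begin{theorem}[Theorem 9.10 in \cite{NOS}]\label{thm:maps}
The maps $d_j$ restrict to a minimal free resolution
$$
0\to S\otimes E_{n-1}\xrightarrow{d_{n-1}}\cdots\xrightarrow{d_2}
S\otimes E_1\xrightarrow{d_1}\Xi\to0.
$$
\end{theorem}

\begin{proof}
We begin with the standard description of a linear resolution
(cf.\ \cite[Chapter 7]{Eis}). Write $F_j=S\otimes Z_j$ in Theorem
\ref{thm:linear}. Exactness in the lowest degrees gives $Z_1=\Xi_s$,
$Z_2=\Ker(S_1\otimes Z_1\to\Xi_{s+1})$, and
$Z_j=\Ker(S_1\otimes Z_{j-1}\to S_2\otimes Z_{j-2})$ for $j\geq3$. So $Z_j$
consists of the tensors in $S_1^{\otimes(j-1)}\otimes\Xi_s$ that vanish when
any two adjacent factors are multiplied, and the differential moves the first
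factor into $S$. Such tensors are alternating in the factors $S_1$. Therefore
$$
Z_j=\Ker\bigl(\kappa:\Lambda^{j-1}S_1\otimes\Xi_s\to
\Lambda^{j-2}S_1\otimes\Xi_{s+1}\bigr),
$$
where
$$
\kappa(l_1\wedge\cdots\wedge l_{j-1}\otimes\theta)
=\sum_a(-1)^{a-1}\,l_1\wedge\cdots\widehat{l_a}\cdots\wedge l_{j-1}
\otimes l_a\theta .
$$
The differential $F_j\to F_{j-1}$ is given by the same formula, with $l_a$
placed in the coefficient ring $S$.

Let $p_{\wedge J}$ be the exterior product of the $p_i$ $(i\in J)$ in
increasing order, and define
$$
\iota:W_j\to\Lambda^{j-1}S_1\otimes\Xi_s,\qquad
e_{I,J}\mapsto p_{\wedge J}\otimes\theta_{I\cup J}.
$$
This map is injective, because the $\theta_L$ $(L\in\cL)$ form a basis of
$\Xi_s$ and the $p_i$ $(i\in L)$ are independent. It carries $d_j$ to the
differential just described. So it remains to prove that $\iota(E_j)=Z_j$.
This is clear for $j=1$; let $j\geq2$.

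First, $Z_j\subseteq\iota(W_j)$. Let
$z=\sum_{L\in\cL}\omega_L\otimes\theta_L\in Z_j$. Fix $L$, and evaluate the
polynomial coefficients in $\kappa(z)=0$ at a point $v\neq0$ where all $p_i$
$(i\in L)$ vanish. We have $P_L(v)\neq0$, and $P_{L'}(v)=0$ for $L'\neq L$.
Hence the contraction of $\omega_L$ with $v$ is zero. Thus $\omega_L$ lies in
the $(j-1)$-st exterior power of $v^\perp=\sum_{i\in L}Kp_i$, as required.

Next, $\iota(c)\in Z_j$ if and only if $c$ satisfies (b). Let $u_{I,J'}$ be
the sum in (b). Since $p_iP_{I\cup J'\cup\{i\}}=P_{I\cup J'}$, we have
$$
\kappa(\iota(c))=\sum_{I,J'}p_{\wedge J'}\otimes P_{I\cup J'}\,u_{I,J'}.
$$
The polynomials $P_N$ $(N\in[r]^{(n-2)})$ are linearly independent, because
$P_N$ is the only one that is not identically zero on the plane
$\{p_i=0\mid i\in N\}$. For fixed $N$, the $p_{\wedge J'}$ with
$J'\subseteq N$ are independent as well. As the $u_{I,J'}$ have constant
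coefficients, $\kappa(\iota(c))$ vanishes exactly when they all do.

Finally, (b) implies (a). Suppose that $I\cap[m]=\emptyset$ and
$c_{I,J}\neq0$, and for this $I$ choose such a $J$ with $\sharp(J\cap[m])$
minimal. Since $I\cup J\in\cL$, there is an $h\in J\cap[m]$. Apply (b) to
$J'=J\setminus\{h\}$. The terms with $i\notin[m]$ vanish by minimality. The
others involve operators $\delta_L^m$ for distinct subsets $L$ of
$I\cup J'\cup[m]$. This set is contained in a subset of $[r]$ with $n+m-1$
elements, so these operators are independent by Lemma \ref{lem:interp}. The
term $i=h$ gives $c_{I,J}=0$, a contradiction.
\end{proof}

\section{Jet modules}

In this section $m<r-n+1$. We follow the plan of \cite[\S\S 10, 11]{NOS},
using commutators to shorten the computations.

Let $R:=S/QS$, and let $\mathfrak J$ be the kernel of the multiplication map
$R\otimes_KR\to R$. The $m$-jet module is $\mathfrak J/\mathfrak J^{m+1}$. Put
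$y_i:=1\otimes x_i-x_i\otimes1$ and
$Q_\alpha:=(\partial^\alpha\ast Q)/\alpha!$. Taylor's formula gives
$R\otimes_KR=R[y]/(\sum_{\alpha\neq0}Q_\alpha y^\alpha)$. So the jet module
has generators $y^\alpha$ $(1\leq|\alpha|\leq m)$ and relations
$\sum_{\alpha>\beta,\,|\alpha|\leq m}Q_{\alpha-\beta}\,y^\alpha$
$(|\beta|\leq m-1)$ over $R$, where multi-indices carry the componentwise
partial order. Its transpose $T$ is the cokernel of the transposed matrix.

Write $D^{[a,b]}:=\bigoplus_{a\leq|\alpha|\leq b}S\partial^\alpha$, now graded
by $\deg x_i=1$ and $\deg\partial_i=-1$. The Leibniz rule gives
$$
\Bigl[\frac{\partial^\alpha}{\alpha!},Q\Bigr]
=\sum_{\beta<\alpha}Q_{\alpha-\beta}\,\frac{\partial^\beta}{\beta!},
\qquad [\epsilon_1,Q]=rQ .
$$
By the first formula, $T=D^{[0,m-1]}/([D^{[1,m]},Q]+QD^{[0,m-1]})$. By the
second, $T$ is the cokernel of the graded $S$-linear map
$$
\varphi:D^{[1,m]}\oplus D^{[1,m-1]}\to D^{[0,m-1]}(r),\qquad
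(\theta,\eta)\mapsto[\theta,Q]-Q\eta .
$$

\begin{theorem}[cf.\ Theorems 10.7 and 11.2 in \cite{NOS}]\label{thm:jet}
Let $F^{(k)}_\ast$ be the minimal free resolution of $\Xi^{(k)}$, graded as in
Theorem \ref{thm:linear}. The minimal $S$-free resolution of $T$ is
\begin{multline*}
0\to\bigoplus_{k=1}^mF^{(k)}_{n-1}(k)\to\cdots\to
\bigoplus_{k=1}^mF^{(k)}_2(k)\to S^{m-1}\oplus\bigoplus_{k=1}^mF^{(k)}_1(k)\\
\to D^{[1,m]}\oplus D^{[1,m-1]}\xrightarrow{\ \varphi\ }D^{[0,m-1]}(r)\to T\to0,
\end{multline*}
where for $n=2$ the leftmost term is the one containing $S^{m-1}$. In
particular, $T$ has projective dimension $n$ and depth $0$.
\end{theorem}

\begin{proof}
Applying an operator $\sum f_\alpha\partial^\alpha$ to monomials in order of
increasing degree shows two things. It maps $S$ into $QS$ if and only if $Q$
divides every $f_\alpha$. It lies in $D(x_n)$ if and only if $x_n$ divides
every $f_\alpha$ with $\alpha_n>0$. The second fact and Lemma
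\ref{lem:coprime} give Holm's decomposition
$D(Q)=S\oplus\bigoplus_{k\geq1}D^{(k)}(\cA)$ \cite[Proposition 4.3]{Holm}.

A pair $(\theta,\eta)\in\Ker\varphi$ is determined by $\theta$. By the first
fact, $Q$ divides all coefficients of $[\theta,Q]$ exactly when
$\theta\in D(Q)$. The term of order zero in $[\theta,Q]$ is $\theta\ast Q$.
Therefore
$$
\Ker\varphi\simeq
\Bigl\{\theta\in\bigoplus_{k=1}^mD^{(k)}(\cA)\Bigm|\theta\ast Q=0\Bigr\}.
$$
The right side is a complement of $S\epsilon_1$ in
$\bigoplus_{k=1}^mD^{(k)}(\cA)$, with projection
$\theta\mapsto\theta-\frac{\theta\ast Q}{rQ}\epsilon_1$. By \eqref{eq:split}
it is isomorphic to
$\bigoplus_{k=2}^mS\epsilon_k\oplus\bigoplus_{k=1}^m\Xi^{(k)}(k)$, which gives
the resolution.

The nonzero entries of $\varphi$ have degree at least $r-m>0$. The generators
of $\Ker\varphi$ have degree $0$ or $s-k>0$, whereas the basis elements of the
source of $\varphi$ have negative degree. So the resolution is minimal. Its
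length is $n$, and the depth follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{remark}
The summand $S^{m-1}$ is missing from Lemma 10.5 and Theorem 10.7 in the June
2011 version of \cite{NOS}; we have not compared the journal version on this
point. The summand is needed for $m\geq2$. For example,
$\epsilon_2-(r-1)\epsilon_1$ kills $Q$, although neither of its two components
does. The projective dimension and depth stated there are unaffected.
\end{remark}

\end{document}
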